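# Tight and Instance-Optimal Fault-Tolerant Spanners in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

Le, Solomon and Than constructed $f$-fault-tolerant $(1+\varepsilon)$-spanners of degree $\varepsilon^{-O(d)}f$ and lightness $\varepsilon^{-O(d)}f^2$ in metrics of doubling dimension $d$. We determine the optimal bounds jointly in $f$ and $\varepsilon$, for every fixed $d>1$. They are $\Theta(f\varepsilon^{-d}n)$ edges, degree $\Theta(f\varepsilon^{-d}\log(1/\varepsilon))$ and lightness $\Theta(f^2\varepsilon^{-(d+1)})$, and one near-linear-time algorithm attains all three. Moreover, on every input its weight is within a factor $O(\varepsilon^{-(d+1)})$, independent of $f$, of the lightest $(f+1)$-edge-connected graph. The lightness bound is new even without faults.

## 1. Introduction

Let $X$ be an $n$-point metric space with distances $|xy|$. It has doubling dimension at most $d$ if every ball is covered by $2^d$ balls of half the radius. A graph $H$ on $X$, weighted by distance, is an **$f$-fault-tolerant ($f$-FT) $(1+\varepsilon)$-spanner** if
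$$\operatorname{dist}_{H-F}(u,v)\le(1+\varepsilon)|uv|$$
for every $F\subseteq X$ with $|F|\le f$ and all $u,v\notin F$. Its **lightness** is $w(H)/\mathrm{MST}$, where $\mathrm{MST}$ is the weight of a minimum spanning tree of $X$.

Throughout, $k=f+1$ and $d\ge\log_2 3$. Doubling constants are integers, so this covers every doubling dimension above 1. The upper bounds apply to smaller dimensions by taking $d=\log_23$. The symbols $O$ and $\Omega$ hide only factors $2^{O(d)}$.

### Previous results

Fault-tolerant spanners were introduced by Levcopoulos, Narasimhan and Smid [LNS]. Czumaj and Zhao [CZ] obtained degree $O(f)$ and lightness $O(f^2)$ in Euclidean space, for fixed $\varepsilon$ and dimension.

For doubling metrics, following [CLNS, Sol], the best known result is that of Le, Solomon and Than [LST], shown in the table below. Its dependence on $f$ is optimal in the worst case. Its exponents of $1/\varepsilon$ are unspecified, and its weight analysis loses at least $\varepsilon^{-2d}$.

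Without faults, the greedy spanner has lightness $\varepsilon^{-O(d)}$ [BLW]. The best known lightness bound is $\varepsilon^{-(d+1)}\operatorname{polylog}(1/\varepsilon)$, due to Le and Solomon [LS]. La et al. [La+] proved lower bounds of $\Omega(\varepsilon^{-d}n)$ on size, $\Omega(\varepsilon^{-d}\log(1/\varepsilon))$ on degree and, for $d\ge2$, $\Omega(\varepsilon^{-(d+1)})$ on lightness.

Bodwin, Dinitz, Koranteng and Wang [BDKW] proposed comparing a fault-tolerant spanner with the lightest subgraph that merely preserves connectivity under faults. They showed that in general graphs no good ratio is possible when both tolerate the same number of edge faults.

### New results

Let $\mathrm{OPT}_k$ be the minimum weight of a simple $k$-edge-connected graph on $X$.

**Theorem 1.** Let $0<\varepsilon<1/2$ and $0\le f\le n-2$. In expected time $\varepsilon^{-O(d)}n\log n+O(\varepsilon^{-d}kn)$ one can construct an $f$-FT $(1+\varepsilon)$-spanner $H$ with $O(\varepsilon^{-d}kn)$ edges, maximum degree $O(\varepsilon^{-d}k\log(1/\varepsilon))$, and
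$$w(H)=O(\varepsilon^{-(d+1)})\cdot\mathrm{OPT}_k .$$
In particular, its lightness is $O(\varepsilon^{-(d+1)}k^2)$.

**Theorem 2.** Whenever $2^d\ge3$ is an integer, the bounds of Theorem 1 on size, degree, lightness and $w(H)/\mathrm{OPT}_k$ are best possible, for all $f$ and $\varepsilon$.

| | [LST] | This paper |
|---|---|---|
| Edges | $\varepsilon^{-O(d)}kn$ | $O(\varepsilon^{-d}kn)$, tight |
| Degree | $\varepsilon^{-O(d)}k$ | $O(\varepsilon^{-d}k\log(1/\varepsilon))$, tight |
| Lightness | $\varepsilon^{-O(d)}k^2$ | $O(\varepsilon^{-(d+1)}k^2)$, tight |
| $w(H)/\mathrm{OPT}_k$ | $\varepsilon^{-O(d)}k$ (implied) | $O(\varepsilon^{-(d+1)})$, tight |
| Time | $\varepsilon^{-O(d)}(n\log n+kn)$ | $\varepsilon^{-O(d)}n\log n+O(\varepsilon^{-d}kn)$ |

Every $f$-FT spanner is $k$-connected. For fixed $\varepsilon$ and $d$, Theorem 1 therefore approximates the minimum-weight $f$-FT spanner within a constant factor that does not depend on $f$.

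We also remove the logarithmic factors from the fault-free bound.

**Theorem 3.** For $0<\varepsilon\le1$, the greedy $(1+\varepsilon)$-spanner has lightness $O(\varepsilon^{-(d+1)})$.

We do not claim optimality for the special case of Euclidean space, or for the coefficient of $n\log n$ in the running time.

**Ideas used.** Cross edges in a net-tree come from [GGN, CGMZ]. Replacing net points by sets joined by cliques or matchings, and retiring points of high degree, come from [CLNS, Sol, LST]. Letting earlier neighbours take over from a busy vertex goes back to [CGMZ]. Our potential is a variant of the cluster-diameter potentials of [BLW, LS]. The lower bounds combine ultrametrics as in [La+] with small clusters as in [CZ].

The only substantial result used as a black box is the net-tree algorithm of [HM], which [LST] also uses. It is our only source of randomness, and we adopt its model of computation: unit-cost distance queries, arithmetic and floor.

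## 2. Preliminaries

Balls $B(x,r)$ are closed. A set is $r$-separated if its pairwise distances are at least $r$. The standard **packing bound** says that for $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^d$ points of an $r$-separated set.

A **net hierarchy** of a finite metric is a sequence $(M_i)_{i\in\mathbb Z}$ in which $M_i$ is the whole space for small $i$, and $M_{i+1}$ is a maximal $2^{i+1}$-separated subset of $M_i$. The parent of a point of $M_i$ is a nearest point of $M_{i+1}$. Every point is within $2\cdot2^i$ of its ancestor in $M_i$.

Let $\rho_j(x)$ be the distance from $x$ to its $j$-th nearest other point, and put
$$\rho(x)=\rho_k(x),\qquad \mathrm{NN}=\sum_{x\in X}\sum_{j=1}^k\rho_j(x).$$
Thus $|B(x,r)|\le k$ if and only if $r<\rho(x)$.

**Lemma 4.** $\ \tfrac14(k\,\mathrm{MST}+\mathrm{NN})\le \mathrm{OPT}_k\le k(k+1)\,\mathrm{MST}$.

*Proof.* Let $K$ be simple and $k$-edge-connected. Its degrees are at least $k$, so $2w(K)\ge\mathrm{NN}$.

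Suppose the graph of pairs at distance at most $t$ has $c\ge2$ components. Then $K$ has at least $kc/2$ edges longer than $t$, while a minimum spanning tree has $c-1$. Integrating over $t$ gives $2w(K)\ge k\,\mathrm{MST}$.

For the upper bound, take a tour of length at most $2\,\mathrm{MST}$ and join each point to its next $k$ points. This graph is $k$-connected and weighs at most $\sum_{j\le k}2j\,\mathrm{MST}$. ∎

## 3. Irredundant edges are light

An edge $e$ of a positively weighted multigraph is **$\eta$-irredundant** if every path between its ends that avoids $e$ is longer than $(1+\eta)w(e)$.

**Lemma 5.** Suppose edges are inserted into an initial graph in nondecreasing order of weight, and $e$ is inserted only if the current distance between its ends exceeds $(1+\eta)w(e)$. Then every inserted edge is $\eta$-irredundant in the final graph.

*Proof.* Take a cycle through an inserted edge $e$, and let $e'$ be its last inserted edge. The cycle weighs more than $(2+\eta)w(e')\ge(2+\eta)w(e)$. ∎

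**Proposition 6.** Let $\Gamma$ be a weighted multigraph on $X$ whose shortest-path metric $D$ satisfies $|xy|\le D(x,y)\le4|xy|$. Let $T$ be a spanning tree of $\Gamma$, let $0<\eta\le1$, and let $E$ be a set of $\eta$-irredundant edges outside $T$. Then
$$w(E)=O(\eta^{-(d+1)})\,w(T).$$

The greedy spanner contains a minimum spanning tree, so Lemma 5 and Proposition 6 prove Theorem 3.

The rest of this section proves the proposition. All distances and balls here refer to $D$. The packing bound holds in $(X,D)$ up to a factor $4^d$.

### 3.1 Levels and the potential

Let $L=2^J$ be the least power of two that is at least $16/\eta$. Put $s_i=2^i$, and fix a net hierarchy $(M_i)$ of $(X,D)$.

An edge $e=uv\in E$ has $w(e)=D(u,v)$. It has **level** $i$ if $Ls_i\le w(e)<2Ls_i$. When $i$ is fixed, we write $s=s_i$ and $R=Ls$. Irredundancy gives:

> (∗) Every walk between the ends of a level-$i$ edge $e$ that avoids $e$ is longer than $w(e)+16s$.

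A path shorter than $R$ automatically avoids all level-$i$ edges.

The **net ends** of a level-$i$ edge are the ancestors in $M_i$ of its two ends. They are distinct, since $R>4s$. No two level-$i$ edges have the same pair of net ends. Otherwise the longer edge could be bypassed through the shorter one with extra length at most $8s$, contrary to (∗).

Let $i_0$ be the lowest level of an edge of $E$. Subdivide the edges of $T$ into pieces of length at most $s_{i_0}/8$. Let $Z\supseteq X$ be the resulting vertex set, and extend $D$ to $Z$ by shortest paths.

An **$r$-skeleton** is a family of nonempty subsets of $Z$, called **blocks**, such that:

- every block has diameter at most $r$;
- the intersection graph of the blocks is connected;
- every point of $X$ is within $r$ of some block.

The **cost** $c(\cdot)$ of a family of blocks is the sum of their diameters. A **chain** is a simple path in the intersection graph. Any two points in its blocks are at distance at most its cost.

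For $r\ge s_{i_0}/8$, let $\Psi(r)$ be the minimum cost of an $r$-skeleton. The pieces of $T$ form a skeleton, so $0\le\Psi\le w(T)$. Also, $\Psi$ is nonincreasing. Hence for every integer $t\ge0$,
$$\sum_{i\ge i_0}\bigl(\Psi(s_i/8)-\Psi(s_{i+t})\bigr)\le(t+3)\,w(T).\tag{1}$$

**Lemma 7.** Suppose $|M_i|\ge2$ and $p\in M_i$. In any $(s/8)$-skeleton, the blocks contained in the open ball of radius $s/2$ about $p$ cost at least $s/4$.

*Proof.* Take a chain from a point within $s/8$ of $p$ to a point within $s/8$ of another point of $M_i$. Up to and including the first block not contained in the ball, the chain costs at least $3s/8$. That last block costs at most $s/8$. ∎

These open balls are disjoint for distinct $p\in M_i$.

### 3.2 Edges with a crowded end

For $1\le j\le J$, call $p\in M_i$ **$j$-crowded** if its ancestor in $M_{i+j}$ has at least $48\cdot2^j$ descendants in $M_i$. Let $n_{i,j}$ be the number of such points.

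**Lemma 8.** $\sum_{i\ge i_0}n_{i,j}s_i\le8(j+6)\,w(T)$.

*Proof.* Fix $i$ with $n_{i,j}>0$, and take an optimal $(s/8)$-skeleton. For each ancestor $z\in M_{i+j}$ of a $j$-crowded point, add the block $B(z,3s_{i+j})\subseteq Z$ and delete the old blocks contained in it.

Every old block lies in a block of the new family, and every new block contains an old one. So the new family is an $s_{i+j+3}$-skeleton.

By Lemma 7, the deleted blocks cost at least $n_{i,j}s/4$. The added blocks cost at most
$$\frac{n_{i,j}}{48\cdot2^j}\cdot6\cdot2^js=\frac{n_{i,j}s}{8}.$$
Thus $n_{i,j}s/8\le\Psi(s/8)-\Psi(s_{i+j+3})$. Now apply (1). ∎

Let $j(p)$ be the least $j$ for which $p$ is $j$-crowded. If there is none, put $j(p)=J+1$ and call $p$ **thin**.

For $1\le j\le J+1$, a ball of radius $5R$ about a point of $X$ contains
$$O\bigl(L^d\,2^{-j(d-1)}\bigr)\tag{2}$$
points $q\in M_i$ with $j(q)\ge j$. Indeed, these points have $O((L/2^{j-1})^d)$ ancestors in $M_{i+j-1}$, and each such ancestor has fewer than $48\cdot2^{j-1}$ descendants in $M_i$. In particular, the ball contains $O(L)$ thin points.

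Call an edge thin if both its net ends are thin. Charge every other edge to a net end with the smaller value of $j(\cdot)$. By (2) and Lemma 8, these edges weigh at most
$$\sum_{j=1}^J\sum_{i\ge i_0} n_{i,j}\cdot O(L^d2^{-j(d-1)})\cdot2Ls_i
=O(L^{d+1})\,w(T)\sum_{j\ge1}(j+6)2^{-j(d-1)}.$$
Since $d\ge\log_23$, this is $O(L^{d+1})\,w(T)$.

### 3.3 Thin edges

We show that the thin edges weigh $O(L^2J)\,w(T)$. This is $O(L^{d+1})\,w(T)$, so it will finish the proof.

Fix a level $i$. Assign each thin level-$i$ edge to the ancestor $z\in M_{i+J}$ of one of its ends, and let $m(z)$ be the number of edges assigned to $z$. Their ends lie within $4R$ of $z$, and their net ends within $4R+2s$. So they have $O(L)$ net ends in total, and $m(z)=O(L^2)$.

At most six levels that contain edges satisfy $\operatorname{diam}X\le34R$. Each has $O(1)$ points $z$, so together they contribute $O(L^2)\,w(T)$. Assume from now on that $\operatorname{diam}X>34R$. Put $r=s/8$ and fix an optimal $r$-skeleton.

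**Local moves.** Fix $z$. Call a block **local** if it is contained in $B(z,16R)$. Some block is not local, because some point of $X$ is farther than $17R$ from $z$.

A component $\mathcal C$ of the intersection graph of the local blocks is **central** if one of its blocks meets $B(z,5R)$. Let $\partial\mathcal C$ be the set of points of $\bigcup\mathcal C$ that also lie in a non-local block. This set is nonempty, because the skeleton is connected. Its points are at distance at least $16R-r\ge15R$ from $z$.

A **move at $z$** chooses one or more central components and replaces all their blocks by a single block, namely the union of their sets $\partial\mathcal C$. Its **saving** is the cost of the removed blocks minus the diameter of the new block.

**Lemma 9.** If $m(z)\ge1$, some move at $z$ saves $\Omega(m(z)s/L)$.

*Proof.* A central component exists, because some block is within $r$ of $z$. Since $m(z)=O(L^2)$, any saving of at least $R$ suffices.

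For a central component $\mathcal C$, choose $a,b\in\partial\mathcal C$ realizing the diameter of $\partial\mathcal C$, possibly with $a=b$. Choose a chain $P$ in $\mathcal C$ from $a$ to $b$. The move on $\mathcal C$ alone saves
$$g=c(\mathcal C)-D(a,b).$$
Since $c(P)\ge D(a,b)$, the blocks of $\mathcal C\setminus P$ cost at most $g$. Consequently every point of $\bigcup\mathcal C$ is within $g$ of $\bigcup P$.

We may assume $g<R$ for every central component. Then $\bigcup P$ contains a point $y$ within $6R$ of $z$, so
$$c(\mathcal C)\ge D(a,y)+D(y,b)-r\ge17R.$$
If there are two central components, the move on both saves at least $34R-32R\ge R$.

It remains to treat a unique central component $\mathcal C$, with $g<R$. It contains every block that meets $B(z,5R)$. We prove that $m(z)=O(Lg/s)$.

Write $P=(U_1,\dots,U_t)$. Choose points $a=y_0,y_1,\dots,y_t=b$ with $y_{\ell-1},y_\ell\in U_\ell$, and put $\pi_\ell=\sum_{j\le\ell}\operatorname{diam}U_j$. For $\ell\le\ell'$, there is a walk from $y_\ell$ to $y_{\ell'}$ of length at most $\pi_{\ell'}-\pi_\ell$ that avoids all level-$i$ edges. Moreover,
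$$D(y_\ell,y_{\ell'})\ge D(a,b)-\pi_\ell-(\pi_t-\pi_{\ell'})\ge\pi_{\ell'}-\pi_\ell-g.\tag{3}$$

*First, $g\ge s$.* Otherwise each end of an assigned edge $e$ is within $r+g+r<2s$ of some $y_\ell$. By (3), walking along $P$ bypasses $e$ with length at most $4s+(w(e)+4s+g)\le w(e)+9s$. This contradicts (∗).

*Edges with a far net end.* Call a net end **near** if it is within $s$ of some $y_\ell$, and **far** otherwise. For a far net end, the blocks given by Lemma 7 belong to $\mathcal C\setminus P$. So there are at most $4g/s$ far net ends, and they account for $O(Lg/s)$ assigned edges.

*Edges with two near net ends.* For each near $p$, fix a point $y_\ell$ within $s$ of it and put $\pi(p)=\pi_\ell$. Orient each remaining edge $e$ from net end $p$ to net end $q$ so that $\pi(p)\le\pi(q)$, and define
$$\sigma(e)=\pi(q)-\pi(p)-w(e).$$
The ends of $e$ are within $3s$ of the chosen points. So the triangle inequality and (3) give $-6s\le\sigma(e)\le g+6s$.

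Suppose distinct edges $e,e'$ go from $p$ to $q,q'$ respectively, with $\pi(q)\le\pi(q')$ and $|\sigma(e)-\sigma(e')|\le s$. Bypass $e'$ by moving to the start of $e$, crossing $e$, and following $P$. This walk has length at most
$$4s+w(e)+3s+\bigl(\pi(q')-\pi(q)\bigr)+3s
=w(e')+\sigma(e')-\sigma(e)+10s\le w(e')+11s,$$
contrary to (∗).

So the values of $\sigma$ on the edges leaving $p$ are more than $s$ apart, and there are $O(g/s)$ such edges. There are $O(L)$ choices of $p$, which proves the lemma. ∎

By packing and greedy colouring, choose a set $Y$ of points $z$ with $m(z)\ge1$ that are pairwise more than $32R$ apart and carry an $\Omega(1)$ fraction of $\sum_zm(z)$. Perform the moves of Lemma 9 at all $z\in Y$.

The balls $B(z,16R)$ for $z\in Y$ are disjoint. Hence a block that meets a replaced component without belonging to it is local for no $z\in Y$. Such a block is kept, and it meets the new block. The family therefore stays connected. New blocks have diameter at most $32R$, and every point of $X$ is within $r+32R$ of a block.

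We have obtained an $s_{i+J+6}$-skeleton. So the thin level-$i$ edges weigh at most
$$2R\sum_zm(z)=O(L^2)\bigl(\Psi(s_i/8)-\Psi(s_{i+J+6})\bigr).$$
Summing by (1) gives $O(L^2J)\,w(T)$. This proves Proposition 6. ∎

## 4. The construction

We return to the original metric. Put $\lambda=150/\varepsilon$ and $r_i=2^i$.

### 4.1 Cells and cross pairs

Har-Peled and Mendel [HM, Definition 2.1 and Theorem 3.1] compute, in expected time $O(n\log n)$, a tree of size $O(n)$ that represents the following structure:

- For each $i\in\mathbb Z$ there is a partition of $X$ into **cells**, refining the partition at level $i+1$.
- Each level-$i$ cell contains a **centre** and lies within $r_i$ of it.
- The set $N_i$ of centres is $(r_i/100)$-separated, and $N_{i+1}\subseteq N_i$.

(In their indexing, level-$l$ cells have radius at most $2.2\cdot11^{l-1}$ and centres at least $0.3\cdot11^{l-1}$ apart. Take the largest $l$ with $2.2\cdot11^{l-1}\le r_i$.)

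Let $h(x)=\sup\{r_i:x\in N_i\}$, which may be infinite.

**Lemma 10.** For $A\ge1$ and $t>0$, a ball of radius $At$ contains $O(A^d)$ points with $h\ge t$, and $O(kA^d)$ points with $\rho\ge t$.

*Proof.* The first statement is the packing bound. For the second, cover the points in question by $O(A^d)$ balls of radius $t/2$ centred at such points. Each of these balls contains at most $k$ points. ∎

A **node** is a pair $(p,i)$ with $p\in N_i$. Two nodes $(p,i)$ and $(q,i)$ form a **cross pair** if
$$\lambda r_i\le|pq|\le5\lambda r_i.$$
Two points form a cross pair on at most three levels. Charging each cross pair to its point of smaller $h$, Lemma 10 shows that there are $O(\lambda^dn)$ cross pairs.

For $u\ne v$, choose $i$ with $2\lambda r_i\le|uv|<4\lambda r_i$. The centres $p,q$ of the level-$i$ cells of $u,v$ form a cross pair, the **canonical pair** of $u,v$. By induction on $|uv|$, the cross pairs form a 2-spanner, since the route through $p$ and $q$ has length at most $2r_i+(|uv|+2r_i)+2r_i\le2|uv|$.

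Let $W_t(p,i)$ be the union of the level-$i$ cells whose centres are within $tr_i$ of $p$. Then
$$B(p,(t-1)r_i)\subseteq W_t(p,i)\subseteq B(p,(t+1)r_i).$$
A node is **full** if $|W_6(p,i)|>k$, and **deficient** otherwise. So a full node has $|B(p,7r_i)|>k$, and a deficient node has $|B(p,5r_i)|\le k$. A cross pair is full if both its nodes are full.

### 4.2 Selecting cross pairs

We maintain an auxiliary multigraph $\Gamma$ on $X$. Initially it has a **slow** edge $pq$ of weight $2|pq|$ for every cross pair. Whenever a full pair is selected, we add a **fast** edge $pq$ of weight $|pq|$.

Fast edges will be made fault-tolerant directly. The doubled weight of slow edges ensures that a nearly shortest path spends little length on them.

Fix any point $o\in X$ and put $\Delta=\max_x|ox|$.

1. Select every cross pair that is not full.
2. Select every full pair with $|pq|\le\Delta/n$.
3. Test the remaining full pairs in nondecreasing order of $|pq|$. Select the pair if the current $\Gamma$-distance from $p$ to $q$ exceeds $(1+2/\lambda)|pq|$. Reject it if that distance is at most $(1+1/\lambda)|pq|$. In between, either decision is allowed.

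### 4.3 Connectors

Let $A=\{x_0,\dots,x_{a-1}\}$ and $A'=\{y_j:j\in\mathbb Z_b\}$ be disjoint, with $1\le a\le b\le k$. Their **connector** joins $x_j$ to $y_j,y_{j+1},\dots,y_{j+k-a}$, omitting repetitions. It has at most $a(k+1-a)$ edges. When $a=b=k$, it is a perfect matching.

**Lemma 11.** If $|F|<k$ and neither $A$ nor $A'$ is contained in $F$, then some edge of the connector avoids $F$.

*Proof.* Let $I\subseteq\mathbb Z_b$ index $A\setminus F$. Replacing a nonempty proper subset $U$ of $\mathbb Z_b$ by $U+\{0,1\}$ increases its size. So the neighbourhood of $A\setminus F$ is either all of $A'$ or has at least $|I|+k-a$ points. In the first case we are done. In the second, use $|F\cap A'|\le k-1-(a-|I|)$. ∎

### 4.4 Teams

We build $H$ as a multigraph and remove parallel edges at the end. A point is **overloaded** if its current degree exceeds $Q=Ck\lambda^d\log\lambda$, where $C=2^{O(d)}$ is sufficiently large.

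Process the levels in increasing order. At level $i$, first give a **team** $S(p,i)$ to every node that belongs to a selected pair:

- If $(p,i)$ is deficient and $|B(p,2r_i)|\le(k+1)/2$, its team is $B(p,r_i)$.
- If $(p,i)$ is deficient and $|B(p,2r_i)|>(k+1)/2$, its team is $B(p,4r_i)$.
- If $(p,i)$ is full, its team is any $k$ points $x\in W_9(p,i)$ that are not overloaded and satisfy $h(x)\le1500r_i$.

Then, for every selected level-$i$ pair, add to $H$ the connector between its two teams.

Section 5.1 shows that the last choice is always possible. Every team has at most $k$ points and lies in $B(p,10r_i)$, so the two teams of a cross pair are disjoint. The packing bound gives three further facts.

- **(F1)** On each level, a point lies in $O(1)$ teams and $O(\lambda^d)$ connectors. It therefore gains $O(k\lambda^d)$ edges.
- **(F2)** A level-$i$ edge has length in $[\lambda r_i/2,\,6\lambda r_i]$.
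- **(F3)** Any two points are joined by $O(1)$ parallel edges, because they determine the level and the two nodes up to $O(1)$ choices.

Define the **deficit** $\operatorname{def}(x,r)=\max\{0,\ k+1-|B(x,r)|\}$. It equals the number of $j\le k$ with $\rho_j(x)>r$.

**Lemma 12.** If $x$ belongs to the team $S$ of a deficient node $(p,i)$, then $\operatorname{def}(x,r_i)\ge(k+1-|S|)/2$. In particular, $\rho(x)>r_i$.

*Proof.* Write $r=r_i$. Under the first team rule, $B(x,r)\subseteq B(p,2r)$ has at most $(k+1)/2$ points.

Under the second rule, if $|xp|\le3r$ then $B(x,r)\subseteq S$. If $|xp|>3r$, then $B(x,r)\subseteq B(p,5r)\setminus B(p,2r)$, which has fewer than $(k+1)/2$ points. ∎

## 5. Proof of Theorem 1

### 5.1 Existence of teams and the degree bound

We first record:

- **(F4)** Over all levels, a point $x$ gains $O(k\lambda^d\log\lambda)$ edges as a member of deficient teams.

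By Lemma 12, these edges arise on levels $j$ with $r_j<\rho(x)$. The edges with $6\lambda r_j<\rho(x)$ lead to fewer than $k$ distinct points, so there are $O(k)$ of them by (F3). Only $O(\log\lambda)$ other levels remain, and (F1) applies to those.

Put $\kappa(x)=\max\{h(x),\rho(x)\}$. Suppose all levels below $i$ have been processed, and let $t=r_i/(12\lambda)$. Say that $y$ **relieves** $x$ if
$$2\kappa(x)\le\kappa(y)\le t\qquad\text{and}\qquad|xy|\le6\lambda\kappa(y).$$

**Lemma 13.** Every overloaded point $x$ is relieved by at least $k$ points.

*Proof.* Discard three groups of edges at $x$:

1. Edges gained as a member of a deficient team.
2. Edges gained in a full team on a level $j$ with $r_j<2\kappa(x)$.
3. Edges on levels $j<i$ with $6\lambda r_j>t$.

Membership in a full team on level $j$ implies $h(x)\le1500r_j$ and $\rho(x)\le17r_j$. So the second group involves $O(1)$ levels. The third involves $O(\log\lambda)$ levels. By (F1) and (F4), we have discarded $O(k\lambda^d\log\lambda)$ edges.

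Each remaining edge $xy$ comes from a cross pair $(p,j),(q,j)$, where $(p,j)$ is full and $x\in S(p,j)$. Define its **witness** $v$ to be $y$ if $(q,j)$ is deficient, and $q$ if $(q,j)$ is full. In both cases,
$$\kappa(v)\ge r_j\ge2\kappa(x),\qquad \lambda r_j/2\le|xv|\le6\lambda r_j\le t.$$

A point witnesses $O(1)$ edges at $x$. For witnesses of the first kind this is (F3). For the second kind, $x$ and $q$ determine $p$ and $j$ up to $O(1)$ choices, and the connector is a matching.

By Lemma 10, only $O(k)$ witnesses have $\kappa>t$. All other witnesses relieve $x$. So if fewer than $k$ points relieve $x$, its degree is $O(k\lambda^d\log\lambda)$, with a constant independent of $C$. We choose $C$ larger than that constant. ∎

Now let $(p,i)$ be full. The ball $B(p,7r_i)$ contains at least $k+1$ points. At most one has $h>1500r_i$, since two such points are more than $15r_i$ apart. If no point of this ball is overloaded, a team exists.

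Otherwise start at an overloaded point $x_0$ of the ball. Take a maximal sequence $x_0,\dots,x_m$ of overloaded points in which each point relieves its predecessor. It is finite because $\kappa$ at least doubles at each step.

By Lemma 13, at least $k$ points $y$ relieve $x_m$. By maximality, none is overloaded. Each satisfies $h(y)\le t\le r_i$ and
$$|x_0y|\le6\lambda\bigl(\kappa(x_1)+\dots+\kappa(x_m)+\kappa(y)\bigr)\le12\lambda\kappa(y)\le r_i.$$
These points lie in $B(p,8r_i)\subseteq W_9(p,i)$, so a team exists in this case too.

Finally, a point has degree at most $Q$ at the start of the last level on which it joins a full team. By (F1) and (F4), its final degree is $O(k\lambda^d\log\lambda)$.

### 5.2 Stretch

Fix $F$ with $|F|<k$. We prove that $\operatorname{dist}_{H-F}(u,v)\le(1+\varepsilon)\ell$ for all $u,v\notin F$, by induction on $\ell=|uv|$. The case $u=v$ is trivial.

Let $(p,i),(q,i)$ be the canonical pair of $u,v$, so that $r_i\le\ell/(2\lambda)$. We will find a sequence $u,x_1,y_1,\dots,x_m,y_m,v$ of points outside $F$ such that:

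- each $x_jy_j$ is an edge of $H$, and these edges have total length at most $(1+44/\lambda)\ell$;
- the **gaps** $ux_1,\ y_1x_2,\ \dots,\ y_mv$ have total length at most $45\ell/\lambda$.

Each gap is then shorter than $\ell$, so the induction hypothesis applies to it. The resulting walk has length at most $(1+44/\lambda+90/\lambda)\ell\le(1+\varepsilon)\ell$.

*Case 1: the canonical pair is not full.* Then it is selected. Each of its teams contains a point outside $F$: a full team has $k$ points, and a deficient team contains $u$ or $v$, respectively. Lemma 11 gives a surviving edge $x_1y_1$ with $|ux_1|,|y_1v|\le11r_i$. Both requirements hold.

*Case 2: the canonical pair is full.* Then the final $\Gamma$ has a $p$–$q$ path of weight at most $(1+2/\lambda)|pq|$. Let $\alpha$ and $\beta$ be the total metric lengths of its fast and slow edges. We have
$$\alpha+\beta\ge|pq|,\qquad \alpha+2\beta\le(1+2/\lambda)|pq|,\qquad |pq|\le(1+1/\lambda)\ell.$$
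Hence $\beta\le4\ell/\lambda$ and $\alpha\le(1+4/\lambda)\ell\le2\ell$.

For each fast edge $p'q'$ on the path, one of the $k$ edges of its matching survives. The ends of that edge are within $10|p'q'|/\lambda$ of $p'$ and $q'$. Use these surviving edges in path order. Their total length is at most $(1+20/\lambda)\alpha\le(1+44/\lambda)\ell$. The gaps total at most $2r_i+\beta+20\alpha/\lambda\le45\ell/\lambda$.

### 5.3 Weight

**Full pairs.** The cross pairs form a 2-spanner. So the metric $D$ of the final $\Gamma$ satisfies $|xy|\le D(x,y)\le4|xy|$, and the slow edges contain a spanning tree $T$ of weight at most $4\,\mathrm{MST}$.

By Lemma 5, the fast edges from step 3 are $(1/\lambda)$-irredundant. By Proposition 6, they weigh $O(\lambda^{d+1})\,\mathrm{MST}$. The fast edges from step 2 weigh $O(\lambda^dn)\cdot\Delta/n=O(\lambda^d)\,\mathrm{MST}$.

Each fast edge yields $k$ edges of $H$, each at most twice as long. Full pairs therefore contribute $O(\lambda^{d+1})\,k\,\mathrm{MST}$.

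**Other pairs.** Full teams have the maximum size $k$, so we may take the smaller team $S$ of such a pair to be deficient. By Lemma 12, the connector has at most
$$|S|(k+1-|S|)\le2\sum_{x\in S}\operatorname{def}(x,r_i)$$
edges. By (F1) and (F2), all these connectors together weigh
$$O(\lambda^{d+1})\sum_x\sum_ir_i\operatorname{def}(x,r_i)
=O(\lambda^{d+1})\sum_x\sum_{j\le k}\ \sum_{i:\,r_i<\rho_j(x)}r_i
=O(\lambda^{d+1})\,\mathrm{NN}.$$

Thus $w(H)=O(\lambda^{d+1})(k\,\mathrm{MST}+\mathrm{NN})$. Lemma 4 gives both weight bounds of Theorem 1.

### 5.4 Size

Full pairs contribute $O(k\lambda^dn)$ edges.

An edge $xy$ between two deficient teams satisfies $|xy|\le6\lambda\min\{\rho(x),\rho(y)\}$. Charge it to its end of smaller $\rho$. Lemma 10 and (F3) bound the number of such edges by $O(k\lambda^dn)$.

For the remaining pairs, define an **incidence** to be a tuple $(x,p,q,i)$ in which $(p,i)$ is deficient, $(q,i)$ is full, these nodes form a cross pair, and $x\in S(p,i)$. Each incidence accounts for at most $k$ edges. It suffices to show that there are $O(\lambda^dn)$ incidences.

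Scan $X$ in nondecreasing order of $\rho$, greedily choosing a set $Y$ for which the balls $B(y,\rho(y))$ are pairwise disjoint. Then $|Y|\le n/k$, and every $q\in X$ is within $2\rho(q)$ of $Y$. Take a net hierarchy $(Y_i)$ of $Y$, and put $h'(y)=\sup\{r_i:y\in Y_i\}$.

In an incidence we have $\rho(q)\le7r_i$, so some $y\in Y_i$ is within $16r_i$ of $q$. Charge the incidence to $(x,y)$. We have
$$\lambda r_i/2\le|xy|\le6\lambda r_i\le6\lambda\min\{\rho(x),h'(y)\}.$$
The pair $(x,y)$ determines $i,p,q$ up to $O(1)$ choices, so it is charged $O(1)$ times.

For each $x$, packing allows $O(\lambda^d)$ charged pairs with $h'(y)\ge\rho(x)$. For each $y$, Lemma 10 allows $O(k\lambda^d)$ charged pairs with $\rho(x)>h'(y)$. The total is $O(\lambda^dn+k\lambda^d|Y|)=O(\lambda^dn)$.

### 5.5 Running time

**Neighbour lists.** Call two distinct level-$i$ nodes **close** if their centres are within $12\lambda r_i$. Two points are close on $O(\log\lambda)$ levels, so Lemma 10 gives $O(\lambda^dn\log\lambda)$ close pairs.

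The parent cells of a close pair are equal or close, and each cell has $O(1)$ children. So we can enumerate all close pairs in $O(1)$ time each, by starting from sibling pairs and repeatedly expanding close pairs into their children. We then sort them by level and node.

This takes $\lambda^{O(d)}n\log n$ time. It gives all cross pairs, and all required sets $W_t(p,i)$ with $t\le12\lambda$ as lists of cells. Each cell is an interval in the leaf order of the tree, so its size is known.

**Tests in step 3.** Put $V=W_{12\lambda}(p,i)$. Every $p$–$q$ path in $\Gamma$ of weight at most $2|pq|$ stays in $V$. Round the weights of $\Gamma[V]$ up to multiples of $|pq|/(\lambda|V|)$. Reject the pair exactly when the rounded distance is at most $(1+2/\lambda)|pq|$. Rounding adds at most $|pq|/\lambda$ to a simple path, so this obeys the rule in step 3.

Dijkstra's algorithm with $O(\lambda|V|)$ integer buckets performs the test in time $O(\lambda|V|+\sum_{x\in V}\deg_\Gamma x)$. On each level, a point lies in $V$ for $O(\lambda^{2d})$ tests. Only $O(\log n)$ levels have tests, because tested pairs satisfy $\Delta/n<|pq|\le2\Delta$. Since $\Gamma$ has $O(\lambda^dn)$ edges, all tests take $O(\lambda^{3d}n\log n)$ time.

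**Teams and connectors.** A deficient team is found by scanning the at most $k$ points of $W_6(p,i)$.

For full teams, keep the non-overloaded points in a balanced search tree in leaf order. The set $W_9(p,i)$ consists of $O(1)$ intervals and contains $O(1)$ points with $h>1500r_i$. So a team is found in time $O(\log n+k)$.

There are $O(\lambda^dn)$ teams and at most $n$ deletions from the search tree. Writing the connectors and removing duplicates by radix sort takes $O(k\lambda^dn)$ time, by Section 5.4.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $b=2^d$ and $m=\lfloor f/2\rfloor+1\ge k/2$. Let $J\ge1$ be the largest integer with $2^J<1/\varepsilon$.

Consider a rooted tree in which every node has at most $b$ children. Label its internal nodes by powers of two that are at least 2 and strictly decrease away from the root. Replace each leaf by a **cluster** of $m$ collinear points with spacing $1/m$. The distance between points in different clusters is the label of their lowest common ancestor.

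This metric has doubling constant at most $b$. A ball inside one cluster is covered by three balls of half the radius. Any other ball is a whole subtree, and is covered using one ball for each child.

Suppose clusters $A,A'$ satisfy
$$|AA''|+|A''A'|>(1+\varepsilon)|AA'|\quad\text{for every third cluster }A''.\tag{4}$$
Then every $f$-FT $(1+\varepsilon)$-spanner contains every edge $xy$ with $x\in A$ and $y\in A'$. Indeed, after deleting the other $2(m-1)\le f$ points of $A\cup A'$, every other $x$–$y$ path is too long.

**Size and weight.** Take the complete $b$-ary tree of any height $t\ge J$, with label $2^j$ at height $j$. Then $n=mb^t$ and, since $b\ge3$,
$$\mathrm{MST}\le b^t+\sum_{j=1}^tb^{t-j+1}2^j=O(b^t)=O(n/k).$$
Clusters at distance $2^J$ satisfy (4), because a detour adds at least $2>\varepsilon2^J$. So every point has at least $mb^J/2=\Omega(k\varepsilon^{-d})$ forced edges of length $2^J$.

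Every $f$-FT $(1+\varepsilon)$-spanner therefore has $\Omega(k\varepsilon^{-d}n)$ edges and weight
$$\Omega(k\varepsilon^{-(d+1)}n)=\Omega(k^2\varepsilon^{-(d+1)})\,\mathrm{MST}=\Omega(\varepsilon^{-(d+1)})\,\mathrm{OPT}_k,$$
where the last step uses Lemma 4.

**Degree.** Start with a single cluster $A$. For $j=J+1,\dots,2J$, create a new root with label $2^j$ and two children. One child is the tree built so far. The other is a complete $b$-ary tree $T_j$ of height $J$, with labels $2^{j-1},\dots,2^{j-J}$ from top to bottom.

A cluster $A'$ of $T_j$ has $|AA'|=2^j$. A detour through another cluster of $T_j$ adds at least $2^{j-J}$. A detour through any other cluster adds at least $2^{J+1}>2^{j-J}$. Since $2^{j-J}>\varepsilon2^j$, condition (4) holds.

Every point of $A$ therefore has degree at least $mJb^J=\Omega(k\varepsilon^{-d}\log(1/\varepsilon))$. Attaching distant clusters above the root makes $n$ arbitrarily large. ∎
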